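\documentclass[10pt,twoside,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}

\title[Removable sets and hypoellipticity]{Removable sets of positive measure and hypoellipticity in Carnot groups}
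\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cL$ be a scalar left invariant differential operator, homogeneous of degree $\la$, on a Carnot group of homogeneous dimension $Q$, and let $0<\gamma\le1$. We prove that the compact sets removable for $C^{\la-1,\gamma}$ solutions are exactly the $\cH^{Q-1+\gamma}$ null sets if and only if $\cL^t$ is hypoelliptic. This identifies all such operators for which the theorems of Dolzhenko and Nguyen Xuan Uy hold. In Euclidean space we also treat constant rank systems and, for $\gamma=1$, all scalar operators with smooth coefficients. Large removable sets are constructed by running a planar random walk whose steps are Gaussian solutions of the transposed equation.
\end{abstract}

\maketitle

\section{Introduction}

Every linear differential equation has removable singularities on sets of sufficiently small Hausdorff measure. For some equations these are the only removable sets. The purpose of this paper is to decide for which equations this happens, when the solutions have H\"older or Lipschitz continuous derivatives of order one less than the order of the equation.

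The model is the Cauchy--Riemann equation. Dolzhenko \cite{dol} proved that a compact set $E\subset\C$ is removable for $\gamma$-H\"older analytic functions, $0<\gamma<1$, exactly when $\cH^{1+\gamma}(E)=0$. The case $\gamma=1$ is harder, since the Beurling transform is unbounded on $L^\infty$. It was settled by Nguyen Xuan Uy \cite{uy}: \emph{no compact set of positive area is removable for Lipschitz analytic functions}. Khrushchev \cite{khr} later gave a short proof by duality.

Harvey and Polking \cite{hp} showed that the sufficiency of such conditions depends only on the order of the equation. For any linear operator of order $\la$ with smooth coefficients in $\R^n$, sets of zero $\cH^{n-1+\gamma}$ measure are removable for $C^{\la-1,\gamma}$ solutions. Proofs of necessity, on the other hand, use a good fundamental solution. See Carleson \cite{car} for the Laplacian and Kr\'al \cite{kral} for semielliptic operators. For particular nonelliptic operators, removability is known to depend on the position of the set as well as on its size; see Polking's survey \cite{pol} and the work of Hounie and Tavares \cite{ht}.

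In Carnot groups the closest earlier work is that of Chousionis and Tyson \cite{ct}. Assuming that both $\cL$ and $\cL^t$ are hypoelliptic and that $\la<Q$, they characterize by Hausdorff measures the removable sets for BMO and for H\"older continuous solutions. For classes defined by derivatives they give sufficient conditions. To our knowledge, Uy's theorem has not been extended to this setting, and the operators for which the Harvey--Polking condition is necessary have not been identified even in $\R^n$.

Our main results are Theorems \ref{main}, \ref{systems} and \ref{variable}. The first says that, for a scalar homogeneous left invariant operator $\cL$ on a Carnot group, the Dolzhenko--Uy criterion holds if and only if $\cL^t$ is hypoelliptic. There is no restriction on the order and no other assumption on $\cL$. When hypoellipticity fails, every compact set contains compact subsets of nearly full measure which are removable for $C^{\la-1,1}$ solutions. The second theorem says that a constant rank system in $\R^n$ satisfies the criterion if and only if it is not canceling in the sense of Van Schaftingen \cite{vs}. The third says that a scalar operator with smooth coefficients satisfies Uy's theorem if and only if it is elliptic almost everywhere.

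The proofs of nonremovability follow the classical route through Frostman's lemma and weak type duality. The main new point is the opposite direction. There we need test functions which are close to $1$ on most of a ball, are weakly close to $0$, and almost solve the transposed equation. We build them by successive corrections at finer and finer scales. Schemes of this kind appear in the work of Aleksandrov \cite{ale}, Bourgain and Wolff \cite{bw}, and Alberti \cite{alb}. In our setting the only available solutions are matrix coefficients of a representation, which may decay at infinity and cannot in general be multiplied. We randomize them to obtain a solution with the same Gaussian law at each point. The corrections then perform a random walk in $\C$, which is recurrent.

Section \ref{sec:def} fixes notation and states the results that we quote. Section \ref{sec:tools} contains three lemmas on test functions. Operators on Carnot groups are treated in Section \ref{sec:carnot}. Section \ref{sec:euclid} contains the two Euclidean theorems and remarks on the cases that we do not settle.

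\section{Definitions and notation}\label{sec:def}

\subsection{Carnot groups}

Throughout, $\G$ is a Carnot group of homogeneous dimension $Q\ge2$. The abelian groups $\R^n$, $n\ge2$, are allowed. We fix left invariant vector fields $X_1,\dots,X_m$ forming a basis of the first layer. For a word $\alpha=(\alpha_1,\dots,\alpha_\ell)$ we put $X_\alpha=X_{\alpha_1}\cdots X_{\alpha_\ell}$ and $|\alpha|=\ell$. The operators $X_\alpha$ span the left invariant differential operators.

We write $d$ for the Carnot--Carath\'eodory metric, $D_r$ for the dilations, $\delta_0$ for the unit mass at the identity, and $\cH^s$ for Hausdorff measure with respect to $d$. Haar measure $|\cdot|$ is a multiple of $\cH^Q$, and $|B(x,r)|=cr^Q$. Convolution is given by $f*k(x)=\int f(y)k(y^{-1}x)\,dy$, so that $X_i(f*k)=f*X_ik$.

For $0<\gamma\le1$, the class $C^{\ell,\gamma}(\Omega)$ consists of the functions $u$ whose distributional derivatives $X_\alpha u$, $|\alpha|\le\ell$, are locally $\gamma$-H\"older with respect to $d$. A distribution with locally bounded derivatives $X_iu$ is a locally Lipschitz function, as one sees by mollifying. It is therefore enough to check the words of length $\ell$.

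We use the following fact \cite[Theorems 8.17 and 8.19]{mat}.

\begin{itemize}
\item[(F1)] If $E$ is compact and $\cH^s(E)>0$, then $E$ carries a measure $\mu\ne0$ with $\mu(B(x,r))\le Cr^s$ for all $x$ and $r$. Moreover, $E$ has a compact subset of positive and finite $\cH^s$ measure.
\end{itemize}

\subsection{Homogeneous operators and removability}

We consider operators
\[
\cL=\sum_{|\alpha|=\la}A_\alpha X_\alpha,\qquad \la\ge1,
\]
where the $A_\alpha$ are complex $b\times a$ matrices. The operator is \emph{scalar} if $a=b=1$. The product $\cdot$ of vectors and the pairing $\ang{\ ,\ }$ of distributions with test functions are bilinear. The transpose is defined by $\ang{\cL u,\varphi}=\ang{u,\cL^t\varphi}$. For a smooth scalar function $\chi$, the commutator $[\cL,\chi]u=\cL(\chi u)-\chi\cL u$ involves only the derivatives $X_\beta u$ with $|\beta|\le\la-1$.

\begin{definition}\label{def:rem}
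A compact set $E$ is \emph{removable for $C^{\la-1,\gamma}$ solutions} if, for every open set $\Omega$, each $u\in C^{\la-1,\gamma}(\Omega)$ with $\cL u=0$ in $\Omega\setminus E$ satisfies $\cL u=0$ in $\Omega$.
\end{definition}

We need three results from analysis on $\G$; see also \cite[Chapters 3 and 4]{fr}. In the first two, $P$ is a scalar left invariant differential operator, homogeneous of degree $\nu\ge1$.

\begin{itemize}
\item[(F2)] (Helffer and Nourrigat \cite{hn}.) $P$ is hypoelliptic if and only if, for every nontrivial irreducible unitary representation $\pi$ of $\G$, the operator $d\pi(P)$ is injective on smooth vectors.
\item[(F3)] (Folland \cite{fol}, Geller \cite{gel}.) If $P$ and $P^t$ are hypoelliptic, then $PK=\delta_0$ for some $K=K_0+p\log\rho$. Here $K_0$ is smooth off the identity and homogeneous of degree $\nu-Q$, the function $\rho$ is a homogeneous norm which is smooth off the identity, and $p$ is a homogeneous polynomial of degree $\nu-Q$, with $p=0$ if $\nu<Q$.
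\item[(F4)] (\cite{fol}, \cite{cw}.) If a distribution $\kappa$ is smooth off the identity and homogeneous of degree $-Q$, then $f\mapsto f*\kappa$ and its transpose are bounded on $L^2$ and of weak type $(1,1)$.
\end{itemize}

We denote the inner product of a representation space by $(\ ,\ )$. It is linear in the first variable.

\begin{definition}\label{def:char}
A vector $\be\in\C^b$ is \emph{characteristic} for $\cL$ if there are a nontrivial irreducible unitary representation $\pi$ and a smooth unit vector $v$ such that, for every vector $w$, the function $x\mapsto(\pi(x)v,w)\,\be$ is annihilated by $\cL^t$.
\end{definition}

Since $X_\alpha(\pi(x)v,w)=(\pi(x)\,d\pi(X_\alpha)v,w)$, fact (F2) has the following consequence. If $\cL$ is scalar and $\cL^t$ is not hypoelliptic, then $1\in\C$ is characteristic.

\section{Cutoff functions and random solutions}\label{sec:tools}

\subsection{A Harvey--Polking estimate}

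The first lemma is proved by the partition of unity method of \cite{hp}, which was brought to Carnot groups in \cite{ct}. We differentiate the partition only once, so Lipschitz cutoffs suffice.

\begin{lemma}\label{hplemma}
Let $0<\gamma\le1$ and $s=Q-1+\gamma$, and let $E$ be compact with $\cH^s(E)<\infty$. Suppose that $u\in C^{\la-1,\gamma}(\Omega)$ and $\cL u=0$ in $\Omega\setminus E$. For each compact $S\subset\Omega$ there is a constant $C$ such that
\[
|\ang{\cL u,\psi}|\le C\,\cH^s(E)\sup_E|\psi|
\]
for all smooth $\psi$ supported in $S$. In particular, $E$ is removable if $\cH^s(E)=0$.
\end{lemma}

\begin{proof}
Write $\cL u=\sum_iX_ig_i$, where the $g_i$ are $\gamma$-H\"older near $S$. The formula $\ang{\cL u,\psi}=-\sum_i\int g_i\cdot X_i\psi$ makes sense for Lipschitz $\psi$ supported in $S$. By mollification, it gives zero if the support of $\psi$ misses $E$.

Given a small $\ve>0$, cover $E\cap S$ by finitely many open balls $B(x_j,r_j)$ with
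\[
x_j\in E\cap S,\qquad \ve>r_1\ge r_2\ge\cdots,\qquad \sum_jr_j^s\le2^s\cH^s(E)+\ve .
\]
Let $\chi_j:\G\to[0,1]$ be $r_j^{-1}$-Lipschitz, equal to $1$ on $B(x_j,r_j)$, and zero off $B(x_j,2r_j)$. Put $\theta_1=\chi_1$ and $\theta_j=\max_{l\le j}\chi_l-\max_{l<j}\chi_l$ for $j>1$. Then $0\le\theta_j\le\chi_j$ and $\Lip\theta_j\le2/r_j$, and $\sum_j\theta_j=1$ near $E\cap S$. Hence
\[
\ang{\cL u,\psi}=-\sum_{i,j}\int\bigl(g_i-g_i(x_j)\bigr)\cdot X_i(\theta_j\psi).
\]
The term with index $j$ is at most $Cr_j^{Q+\gamma}\bigl(r_j^{-1}|\psi(x_j)|+\Lip\psi\bigr)$ in absolute value. Therefore
\[
|\ang{\cL u,\psi}|\le C\bigl(\cH^s(E)+\ve\bigr)\Bigl(\sup_E|\psi|+\ve\Lip\psi\Bigr),
\]
and we let $\ve\to0$.
\end{proof}

\subsection{Gaussian solutions of the transposed equation}

From now on $\zeta,\zeta_1,\zeta_2,\dots$ are independent standard complex Gaussian variables.

\begin{lemma}\label{gauss}
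Let $\be$ be characteristic for $\cL$. There is a random function $W\in C^\infty(\G)$ such that the functions $W_R=W\circ D_R$ have the following properties.
\begin{enumerate}
\item[(a)] Almost surely, $\cL^t(W_R\be)=0$ for all $R>0$.
\item[(b)] For each $x$ and $R$, the variable $W_R(x)$ has the law of $\zeta$.
\item[(c)] If $B$ is a ball and $\cK\subset C(\overline B)$ is relatively compact, then
\[
\lim_{R\to\infty}\Ex\sup_{g\in\cK}\Bigl|\int_BgW_R\Bigr|=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\pi$ and $v$ from Definition \ref{def:char} and an orthonormal basis $(w_j)$ of the representation space. Set
\[
W(x)=\sum_j\zeta_j\,(\pi(x)v,w_j).
\]
For every word $\alpha$ and every $x$,
\[
\sum_j|X_\alpha(\pi(x)v,w_j)|^2=\|d\pi(X_\alpha)v\|^2<\infty .
\]
By dominated convergence, the series converges in mean square in each local Sobolev space. A subsequence of partial sums thus converges almost surely in $C^\infty(\G)$. Property (a) follows because $\cL^t$ is homogeneous. Property (b) holds because $\|\pi(x)v\|=1$.

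For $g\in L^1(\G)$ put $M_Rw=\int g(x)\pi(D_Rx)w\,dx$, so that $\|M_R\|\le\|g\|_1$. For $y\in\G$, a change of variables gives
\[
\|M_R(\pi(y)w-w)\|\le\|w\|\int\bigl|g\bigl(x\,D_{1/R}y^{-1}\bigr)-g(x)\bigr|\,dx\longrightarrow0
\]
as $R\to\infty$. The vectors $\pi(y)w-w$ span a dense subspace, since $\pi$ has no nonzero invariant vector. Hence $M_Rv\to0$. For $g\in C(\overline B)$, extended by zero, this gives
\begin{equation}\label{ergodic}
\Ex\Bigl|\int_BgW_R\Bigr|^2=\|M_Rv\|^2\longrightarrow0 .
\end{equation}
Finally, let $g_1,\dots,g_N$ be an $\ve$-net in $\cK$. By (b), the expectation in (c) is at most $\ve|B|+\sum_l\Ex|\int_Bg_lW_R|$. Thus (c) follows from \eqref{ergodic}.
\end{proof}

\subsection{A correction lemma}

\begin{lemma}\label{walk}
Let $A$ be a compact subset of an open ball $B$, and let $p$ be a continuous seminorm on $C_c^\infty(B)$. Assume the following.
\begin{itemize}
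\item[$(*)$] For every open $U\subset B$ and every $\sigma>0$ there are a random function $V\in C_c^\infty(U)$ and a nonrandom Borel set $U'\subset U$ such that $\Ex\,p(V)<\sigma$, $|(A\cap U)\setminus U'|<\sigma$, and $V(x)$ has the law of $\zeta$ for each $x\in U'$.
\end{itemize}
Then for every $\tau>0$ there are a compact set $E\subset A$ with $|A\setminus E|<\tau$ and functions $f_j\in C_c^\infty(B)$ such that $p(f_j)\to0$ and $f_j\to1$ uniformly on $E$.
\end{lemma}

\begin{proof}
It suffices to find, for each $\ve>0$, a function $f\in C_c^\infty(B)$ with
\begin{equation}\label{goal}
p(f)+|\{x\in A:|1-f(x)|>\ve\}|<\ve .
\end{equation}
Indeed, if $f_j$ satisfies \eqref{goal} with $\ve=2^{-j}\tau$, we may take
\[
E=\{x\in A:|1-f_j(x)|\le2^{-j}\tau\text{ for all }j\ge1\}.
\]

Fix $\ve$. For $z\in\C$, let $q_k(z)$ be the probability that all of the points
\[
z,\quad z-\zeta_1,\quad\dots,\quad z-\zeta_1-\dots-\zeta_k
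\]
have modulus greater than $\ve$. Thus $q_0$ is the indicator function of $\{|z|>\ve\}$, and
\begin{equation}\label{recursion}
q_k(z)=q_0(z)\,\Ex\,q_{k-1}(z-\zeta).
\end{equation}
The Gaussian random walk in the plane almost surely visits every disc \cite{cf}. So we can choose $N\ge1$ with $|A|\,q_N(1)<\ve/2$.

We construct nonrandom functions $F_0=0,F_1,\dots,F_N\in C_c^\infty(B)$ for which the numbers
\[
J_k=p(F_k)+\int_Aq_{N-k}(1-F_k(x))\,dx
\]
satisfy $J_k\le J_{k-1}+\ve/(2N)$. Since $J_0<\ve/2$, this yields $J_N<\ve$, which is \eqref{goal} for $f=F_N$.

Given $F_{k-1}$, apply $(*)$ with $U=\{x\in B:|1-F_{k-1}(x)|>\ve\}$ and $\sigma=\ve/(4N)$. We claim that
\[
\Ex\,q_{N-k}\bigl(1-F_{k-1}(x)-V(x)\bigr)=q_{N-k+1}\bigl(1-F_{k-1}(x)\bigr)
\]
for $x\in U'$ and for $x\in A\setminus U$. In the first case this is \eqref{recursion}. In the second case $V(x)=0$ and both sides vanish. The remaining points of $A$ form a set of measure less than $\sigma$, and there the left side is at most $1$. By Fubini's theorem,
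\[
\Ex\Bigl(p(F_{k-1}+V)+\int_Aq_{N-k}(1-F_{k-1}-V)\Bigr)\le J_{k-1}+2\sigma .
\]
We let $F_k=F_{k-1}+V$ for a realization of $V$ at which the quantity in parentheses does not exceed its mean.
\end{proof}

\section{Removable sets for $C^{\la-1,\gamma}$ solutions in Carnot groups}\label{sec:carnot}

We can now characterize the scalar operators that satisfy the Dolzhenko--Uy criterion.

\begin{theorem}\label{main}
Let $\cL$ be a scalar left invariant differential operator on $\G$, homogeneous of degree $\la\ge1$. The following are equivalent.
\begin{enumerate}
\item $\cL^t$ is hypoelliptic.
\item For every $\gamma\in(0,1]$, a compact set $E$ is removable for $C^{\la-1,\gamma}$ solutions if and only if $\cH^{Q-1+\gamma}(E)=0$.
\item The criterion in \textup{(2)} holds for some $\gamma\in(0,1]$.
\end{enumerate}
\end{theorem}

In particular, $\cL^t$ is hypoelliptic exactly when no compact set of positive Haar measure is removable for solutions with locally bounded horizontal derivatives of order $\la$.

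\begin{example}
On the $n$th Heisenberg group, with $[X_j,Y_j]=T$, let
\[
\cL_c=\sum_{j=1}^n(X_j^2+Y_j^2)+icT,\qquad c\in\C .
\]
Then $\cL_c^t=\cL_{-c}$. By (F2) and the spectrum of the harmonic oscillator, Uy's theorem holds for $\cL_c$ precisely when $c\notin\{\pm n,\pm(n+2),\pm(n+4),\dots\}$.
\end{example}

The theorem follows from two propositions, both valid for systems. The first produces large removable sets.

\begin{proposition}\label{large}
Suppose that the characteristic vectors of $\cL$ span $\C^b$. For every compact $A\subset\G$ and every $\tau>0$ there is a compact set $E\subset A$ with $|A\setminus E|<\tau$ and the following property. For each $\gamma\in(0,1]$, every compact $F\subset E$ with $\cH^{Q-1+\gamma}(F)<\infty$ is removable for $C^{\la-1,\gamma}$ solutions.

Consequently, for each $\gamma\in(0,1]$ there is a removable compact set of positive $\cH^{Q-1+\gamma}$ measure.
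\end{proposition}

\begin{proof}
Fix an open ball $B\supset A$. Let $\cG$ be the set of functions $g:\G\to\C$ supported in $\overline B$ with
\[
|g|\le1,\qquad|g(x)-g(y)|\le\frac1{\log(2+1/d(x,y))}\quad(x\ne y).
\]
This set is compact in the uniform norm. Every H\"older function supported in $\overline B$ is a multiple of a member of $\cG$. Let $\cU$ be the set of $u:\G\to\C^a$ such that all components of all $X_\beta u$, $0\le|\beta|\le\la-1$, belong to $\cG$. For a characteristic vector $\be$, define a seminorm on $C_c^\infty(B)$ by
\[
p_\be(f)=\sup_{g\in\cG}\Bigl|\int gf\Bigr|+\sup_{u\in\cU}|\ang{\cL u,f\be}| .
\]

We verify $(*)$ for $p_\be$. Given $U$ and $\sigma$, choose $\eta\in C_c^\infty(U)$ such that $U'=\{\eta=1\}$ satisfies $|U\setminus U'|<\sigma$. Put $V=\eta W_R$, with $W_R$ from Lemma \ref{gauss}. By part (b) of that lemma, $V$ has the required law on $U'$. For $u\in\cU$, part (a) gives
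\[
\ang{\cL u,V\be}=\ang{\cL(\eta u),W_R\be}-\ang{[\cL,\eta]u,W_R\be}=-\int_B\bigl(\be\cdot[\cL,\eta]u\bigr)W_R .
\]
The functions $\be\cdot[\cL,\eta]u$ with $u\in\cU$ and $\eta g$ with $g\in\cG$ form a relatively compact subset of $C(\overline B)$. By part (c), $\Ex\,p_\be(V)<\sigma$ for large $R$.

Now choose a basis $\be_1,\dots,\be_b$ of characteristic vectors. Apply Lemma \ref{walk} to each $p_{\be_i}$, with $\tau/b$ in place of $\tau$, and let $E$ be the intersection of the resulting sets. Then $|A\setminus E|<\tau$. Moreover, there are $f_{ij}\in C_c^\infty(B)$ such that, as $j\to\infty$,
\[
p_{\be_i}(f_{ij})\to0\qquad\text{and}\qquad f_{ij}\to1\text{ uniformly on }E .
\]

Let $F$ be as in the statement, and let $u\in C^{\la-1,\gamma}(\Omega)$ satisfy $\cL u=0$ in $\Omega\setminus F$. Take $\chi\in C_c^\infty(\Omega\cap B)$. Lemma \ref{hplemma}, applied to the set $F$ and the test functions $\chi(1-f_{ij})\be_i$, gives
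\[
\ang{\cL u,\chi\be_i}=\lim_{j\to\infty}\ang{\cL u,\chi f_{ij}\be_i}
=\lim_{j\to\infty}\Bigl(\ang{\cL(\chi u),f_{ij}\be_i}-\int\bigl(\be_i\cdot[\cL,\chi]u\bigr)f_{ij}\Bigr).
\]
Here $\chi u$ is a multiple of a member of $\cU$, and $\be_i\cdot[\cL,\chi]u$ is a multiple of a member of $\cG$. The limit is therefore zero. Thus $\cL u=0$ in $\Omega\cap B$, and hence in $\Omega$.

For the last assertion, start with $|A|>\tau$. Then $|E|>0$, so $\cH^{Q-1+\gamma}(E)>0$, and (F1) provides $F$.
\end{proof}

For nonremovability at $\gamma=1$ we use the following form of a known duality lemma; compare \cite{uy}, \cite{khr} and Davie and {\O}ksendal \cite{do}. We include the short proof.

\begin{lemma}\label{duality}
Let $T_1,\dots,T_N$ be bounded operators on $L^2(\G)$ whose transposes are of weak type $(1,1)$. There is a constant $M$ with the following property. Whenever $0<|E|<\infty$, there is a function $h$ with $0\le h\le1_E$, $\int h\ge|E|/2$, and $\|T_ih\|_\infty\le M$ for all $i$.
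\end{lemma}

\begin{proof}
For $\varphi=(\varphi_i)\in(L^2)^N$, write $\|\varphi\|_1=\sum_i\|\varphi_i\|_1$ and $\Phi=\sum_iT_i^t\varphi_i$. By hypothesis there is $C_0>0$ with $|\{|\Phi|>t\}|\le C_0\|\varphi\|_1/t$. Put $M=2C_0$.

The functions $h$ with $0\le h\le1_E$ and $\int h\ge|E|/2$ form a weakly compact convex subset of $L^2$. Suppose that its image under $(T_1,\dots,T_N)$ misses the closed convex set $\{g\in(L^2)^N:\max_i\|g_i\|_\infty\le M\}$. By the Hahn--Banach theorem there is $\varphi\in(L^2)^N$ such that
\[
\operatorname{Re}\int\Phi h>M\|\varphi\|_1\qquad\text{for all such }h .
\]
In particular $0<\|\varphi\|_1<\infty$. Let $t=M\|\varphi\|_1/|E|$, and let $h$ be the indicator function of $E\cap\{|\Phi|\le t\}$. Then $\int h\ge|E|/2$ and $|\int\Phi h|\le t|E|=M\|\varphi\|_1$. This is a contradiction.
\end{proof}

\begin{proposition}\label{small}
Suppose that $\cL k=\be\,\delta_0$ for some $\be\ne0$ and some $\C^a$-valued distribution $k$. Suppose also that each $X_\beta k$ with $|\beta|=\la-1$ is smooth off the identity and homogeneous of degree $1-Q$. Then, for $0<\gamma\le1$, no compact set $E$ with $\cH^{Q-1+\gamma}(E)>0$ is removable for $C^{\la-1,\gamma}$ solutions.
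\end{proposition}

\begin{proof}
First let $\gamma=1$. By (F4), Lemma \ref{duality} applies to the convolutions with the components of $X_\alpha k$, $|\alpha|=\la$. With $h$ from that lemma, put $u=h*k$. All $X_\alpha u$ with $|\alpha|=\la$ are bounded, so $u\in C^{\la-1,1}(\G)$. The function $\cL u=h\be$ is nonzero and supported in $E$.

Now let $\gamma<1$. Take $\mu$ from (F1), with $s=Q-1+\gamma$, and put $u=\mu*k$. Then $\cL u=\mu\be$ is nonzero and supported in $E$. It remains to show that $\mu*\kappa$ is $\gamma$-H\"older, where $\kappa=X_\beta k$ and $|\beta|=\la-1$. Since $1-Q>-Q$, the distribution $\kappa$ is a locally integrable function, and
\[
|\kappa(y^{-1}x)|\le C\,d(x,y)^{1-Q},\qquad|X_i\kappa(y^{-1}x)|\le C\,d(x,y)^{-Q}.
\]
Let $r=d(x,x')$. We use the first bound for $y\in B(x,2r)$. For other $y$ we integrate the second bound along a geodesic from $x$ to $x'$. Summing over dyadic annuli, we obtain
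\[
|\mu*\kappa(x)-\mu*\kappa(x')|\le C\sum_{j\le2}(2^jr)^\gamma+Cr\sum_{j\ge1}(2^jr)^{\gamma-1}\le Cr^\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (3). If (1) fails, then $1$ is a characteristic vector, and Proposition \ref{large} shows that (3) fails.

Assume (1). By Lemma \ref{hplemma} and Proposition \ref{small}, it suffices to construct $k$. The formal adjoint $\cL^*=\overline{\cL^t}$ is hypoelliptic. Put $P=\cL\cL^*$. For smooth vectors we have $(d\pi(P)v,v)=\|d\pi(\cL^*)v\|^2$, so $P$ is hypoelliptic by (F2). So is $P^t=\overline P$.

Let $K$ be given by (F3), with $\nu=2\la$, and set $k=\cL^*K$. Then $\cL k=\delta_0$, and
\[
K\circ D_r=r^{2\la-Q}(K+p\log r).
\]
For $|\beta|=\la-1$, the operator $X_\beta\cL^*$ has degree $2\la-1>2\la-Q$, so it annihilates $p$. Applying it to the last identity gives $(X_\beta k)\circ D_r=r^{1-Q}X_\beta k$, as required.
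\end{proof}

\section{Removable sets for Euclidean systems and variable coefficients}\label{sec:euclid}

In this section $\G=\R^n$ with $n\ge2$. The symbol $\cL(\xi)$ is obtained by replacing each $\partial_i$ with $\xi_i$. The system has \emph{constant rank} if the rank of $\cL(\xi)$ is constant on $\R^n\setminus\{0\}$. Following \cite{vs}, it is \emph{canceling} if
\[
\bigcap_{\xi\in\R^n\setminus\{0\}}\cL(\xi)\,\C^a=\{0\}.
\]

\begin{theorem}\label{systems}
Let $\cL$ be a homogeneous system of order $\la$ with constant coefficients and constant rank, and let $0<\gamma\le1$. The compact sets removable for $C^{\la-1,\gamma}$ solutions are exactly the $\cH^{n-1+\gamma}$ null sets if and only if $\cL$ is not canceling.
\end{theorem}

Suppose that $\cL(\xi)$ is injective for $\xi\ne0$. Van Schaftingen \cite{vs} proved that cancellation is then equivalent to the inequality $\|\nabla^{\la-1}u\|_{n/(n-1)}\le C\|\cL u\|_1$ for test functions. So every such system satisfies exactly one of the following: this endpoint Sobolev inequality, or Uy's theorem.

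\begin{proof}[Proof of Theorem \ref{systems}]
If $\cL$ is canceling, then the kernels of the matrices $\cL(\xi)^T$, $\xi\ne0$, span $\C^b$. Each vector in such a kernel is characteristic, with $\pi(x)=\exp(i\xi\cdot x)$. Proposition \ref{large} applies.

Otherwise, choose $\be\ne0$ in the range of every $\cL(\xi)$, $\xi\ne0$. Put $m(\xi)=i^{-\la}\cL(\xi)^\dagger\be$, where $\dagger$ denotes the Moore--Penrose inverse. By the constant rank condition, $m$ is smooth off the origin and homogeneous of degree $-\la$. Define a tempered distribution $k$ by
\[
\ang{\widehat k,\varphi}=\int m(\xi)\bigl(\varphi(\xi)-1_{\{|\xi|<1\}}T\varphi(\xi)\bigr)\,d\xi .
\]
Here $T\varphi$ is the Taylor polynomial of $\varphi$ at $0$ of degree $\la-2$, and $T\varphi=0$ if $\la=1$. The integral converges because $n\ge2$. For a monomial $\xi^\beta$ of degree $\la-1$, the distribution $\xi^\beta\widehat k$ is the locally integrable function $\xi^\beta m$, which is homogeneous of degree $-1$. Hence $\partial^\beta k$ is smooth off the origin and homogeneous of degree $1-n$, and $\cL k=\be\,\delta_0$. Lemma \ref{hplemma} and Proposition \ref{small} finish the proof.
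\end{proof}

Our last theorem concerns a scalar operator $P$ of order $\la\ge1$ with smooth complex coefficients on an open set $O\subset\R^n$. Lower order terms are allowed. We use Definition \ref{def:rem} with $E,\Omega\subset O$. Let $P_\la(x,\xi)$ be the principal symbol, and let
\[
\Sigma=\{x\in O:P_\la(x,\xi)=0\text{ for some }\xi\in\R^n\setminus\{0\}\}.
\]
This set is closed in $O$.

\begin{theorem}\label{variable}
The compact subsets of $O$ removable for $C^{\la-1,1}$ solutions of $Pu=0$ are exactly those of Lebesgue measure zero if and only if $|\Sigma|=0$.
\end{theorem}

\begin{proof}
If $u\in C^{\la-1,1}$, then $Pu$ is a locally bounded function. So null sets are always removable.

Suppose that $|\Sigma|=0$ and $|E|>0$. Choose a density point $x_0\notin\Sigma$ of $E$. By the parametrix construction, there are a neighborhood $\Omega$ of $x_0$ and a pseudodifferential operator $S$ of order $-\la$, with compactly supported kernel, such that $PSh=h$ in $\Omega$ for all $h\in L^2$. The operators $\partial^\alpha S$, $|\alpha|\le\la$, and their transposes have order at most zero. They are therefore bounded on $L^2$ and of weak type $(1,1)$; see \cite[Chapter VI]{ste}. Apply Lemma \ref{duality} to the set $E\cap\Omega$. Then $u=Sh$ belongs to $C^{\la-1,1}(\Omega)$, and $Pu=h$ is nonzero and vanishes off $E$. So $E$ is not removable.

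Suppose now that $|\Sigma|>0$. Choose an open ball $B$ with $\overline B\subset O$ and a compact set $A\subset\Sigma\cap B$ with $|A|>0$. Let $\cG$ be as in the proof of Proposition \ref{large}, and put
\[
p(f)=\sup_{g\in\cG}\Bigl|\int gf\Bigr|+\sup_u\Bigl|\int f\,Pu\Bigr|,
\]
where $u$ ranges over the functions supported in $\overline B$ with $\|u\|_{W^{\la,\infty}}\le1$.

We verify $(*)$. Let $U$ and $\sigma$ be given, and let $\sigma'>0$. By Vitali's covering theorem there are finitely many disjoint balls $B_j\subset U$, centered in $A$, and unit vectors $\xi_j$ such that
\[
\Bigl|(A\cap U)\setminus\bigcup_jB_j\Bigr|<\sigma,\qquad|P_\la(x,\xi_j)|\le\sigma'\quad\text{for }x\in B_j .
\]
Choose $\eta_j\in C_c^\infty(B_j)$ with $0\le\eta_j\le1$ such that $U'=\bigcup_j\{\eta_j=1\}$ still satisfies $|(A\cap U)\setminus U'|<\sigma$. Set
\[
V=\zeta\sum_j\eta_j\exp(iR\,\xi_j\cdot x).
\]
This function has the law of $\zeta$ at each point of $U'$.

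Fix $j$ and write $\xi=\xi_j$. Splitting each derivative into components along and orthogonal to $\xi$, we get
\[
P=P_\la(x,\xi)(\xi\cdot\nabla)^\la+\sum_lZ_lP^{(l)}+P^{(0)},
\]
where the $Z_l$ are constant vector fields orthogonal to $\xi$ and the $P^{(l)}$ have order at most $\la-1$. The $Z_l$ annihilate $\exp(iR\xi\cdot x)$. We integrate them by parts in $\int\eta_j\exp(iR\xi\cdot x)\,Pu$. All terms but the first then take the form $\int g\exp(iR\xi\cdot x)$, with $g$ supported in $\overline B$ and Lipschitz uniformly in $u$. They are therefore $O(1/R)$. The first term is at most $C\sigma'|B_j|$.

Since $\cG$ is compact, it follows that $\limsup_{R\to\infty}\Ex\,p(V)\le C\sigma'|B|$, where $C$ depends only on $n$ and $\la$. Taking $\sigma'$ small and then $R$ large proves $(*)$.

Lemma \ref{walk} now gives a compact set $E\subset A$ with $|E|>0$, together with functions $f_j$. Let $u\in C^{\la-1,1}(\Omega)$ satisfy $Pu=0$ off $E$, and let $\chi\in C_c^\infty(\Omega\cap B)$. Then $\chi Pu$ is bounded and vanishes off $E$. Hence
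\[
\int\chi\,Pu=\lim_{j\to\infty}\int f_j\,\chi\,Pu=\lim_{j\to\infty}\int f_j\bigl(P(\chi u)-[P,\chi]u\bigr)=0 .
\]
Thus $E$ is removable.
\end{proof}

We close with two limitations of these results.

\begin{remark}
Theorem \ref{main} does not extend to all rougher H\"older classes. Let $n\ge5$, write $x=(x',x_n)$, and consider the nonelliptic operator $\cL=\Delta_{x'}\Delta$. Let $k$ be the Poisson extension of $|x'|^{4-n}$, evaluated at $(x',|x_n|)$.

The distribution $\Delta k$ is a nonzero multiple of $|x'|^{3-n}\delta_0(x_n)$, so $\cL k$ is a nonzero multiple of $\delta_0$. The function $k$ is homogeneous of degree $4-n$ and locally Lipschitz off the origin. The Frostman argument in Proposition \ref{small}, together with \cite{hp}, then shows that for $0<\gamma<1$ the compact sets removable for $C^{0,\gamma}$ solutions are exactly the $\cH^{n-4+\gamma}$ null sets. We do not classify the operators for which such lower order criteria are exact.
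\end{remark}

\begin{remark}
For systems on nonabelian groups, we do not know that the hypotheses of Propositions \ref{large} and \ref{small} cover all cases, even when $\cL$ is hypoelliptic. A Gaussian solution of the transposed system need not take values in a single complex line. The corresponding random walk then lives in at least four real dimensions, where it is transient.
\end{remark}

\begin{thebibliography}{99}

\bibitem{alb} G. Alberti, \emph{A Lusin type theorem for gradients}, J. Funct. Anal. 100 (1991), 110--118.

\bibitem{ale} A. B. Aleksandrov, \emph{The existence of inner functions in the ball}, Mat. Sb. 118(160) (1982), 147--163.

\bibitem{bw} J. Bourgain and T. Wolff, \emph{A remark on gradients of harmonic functions in dimension $\ge3$}, Colloq. Math. 60/61 (1990), 253--260.

\bibitem{car} L. Carleson, \emph{Removable singularities of continuous harmonic functions in $\R^m$}, Math. Scand. 12 (1963), 15--18.

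\bibitem{ct} V. Chousionis and J. T. Tyson, \emph{Removable sets for homogeneous linear partial differential equations in Carnot groups}, J. Anal. Math. 128 (2016), 215--238.

\bibitem{cf} K. L. Chung and W. H. J. Fuchs, \emph{On the distribution of values of sums of random variables}, Mem. Amer. Math. Soc. 6 (1951).

\bibitem{cw} R. R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{do} A. M. Davie and B. {\O}ksendal, \emph{Analytic capacity and differentiability properties of finely harmonic functions}, Acta Math. 149 (1982), 127--152.

\bibitem{dol} E. P. Dolzhenko, \emph{On the removal of singularities of analytic functions}, Uspekhi Mat. Nauk 18 (1963), no. 4, 135--142.

\bibitem{fr} V. Fischer and M. Ruzhansky, \emph{Quantization on nilpotent Lie groups}, Progr. Math. 314, Birkh\"auser, 2016.

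\bibitem{fol} G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975), 161--207.

\bibitem{gel} D. Geller, \emph{Liouville's theorem for homogeneous groups}, Comm. Partial Differential Equations 8 (1983), 1665--1677.

\bibitem{hp} R. Harvey and J. Polking, \emph{Removable singularities of solutions of linear partial differential equations}, Acta Math. 125 (1970), 39--56.

\bibitem{hn} B. Helffer and J. Nourrigat, \emph{Caract\'erisation des op\'erateurs hypoelliptiques homog\`enes invariants \`a gauche sur un groupe de Lie nilpotent gradu\'e}, Comm. Partial Differential Equations 4 (1979), 899--958.

\bibitem{ht} J. Hounie and J. Tavares, \emph{On removable singularities of locally solvable differential operators}, Invent. Math. 126 (1996), 589--623.

\bibitem{khr} S. V. Khrushchev, \emph{A simple proof of a removable singularity theorem for a class of Lipschitz functions}, Zap. Nauchn. Sem. LOMI 113 (1981), 199--203.

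\bibitem{kral} J. Kr\'al, \emph{Removable singularities of solutions of semielliptic equations}, Rend. Mat. (6) 6 (1973), 763--783.

\bibitem{mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem{uy} Nguyen Xuan Uy, \emph{Removable sets of analytic functions satisfying a Lipschitz condition}, Ark. Mat. 17 (1979), 19--27.

\bibitem{pol} J. C. Polking, \emph{A survey of removable singularities}, in Seminar on nonlinear partial differential equations, MSRI Publ. 2, Springer, 1984, 261--292.

\bibitem{ste} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton Univ. Press, 1993.

\bibitem{vs} J. Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields and canceling linear differential operators}, J. Eur. Math. Soc. 15 (2013), 877--921.

\end{thebibliography}

\end{document}
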